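\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\Qpb}{\overline{\mathbb Q}_p}
\newcommand{\Zpb}{\overline{\mathbb Z}_p}
\newcommand{\Fpb}{\overline{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
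\newcommand{\Xb}{\overline X}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cas}{Cas}

\title{Crystalline liftability of irregular weights\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mod $p$ Galois representations of any dimension $n$ of an unramified $p$-adic field $K\neq\Qp$. For every Hodge--Tate weight of width at most $p-2n$, with arbitrary multiplicities, we show that a crystalline lift of this weight exists if and only if crystalline lifts of two or three explicit regular weights exist. No genericity is assumed, and the equivalence holds scheme-theoretically. We then prove local-global compatibility at $p$ for mod $p$ automorphic forms of small limit of discrete series weight on a class of compact unitary Shimura varieties of arbitrary even rank, without assuming ordinarity. The proofs use Wach modules and a criterion which detects the Fontaine--Laffaille condition one embedding at a time.
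\end{abstract}

\tableofcontents

\section{Introduction}

The weight part of Serre's conjecture asks how the weight of a mod $p$ eigenform is reflected in its Galois representation at $p$. Edixhoven's version \cite{Edi} includes weight one, where forms need not lift to characteristic zero and the two Hodge--Tate weights coincide. Diamond and Sasaki \cite{DS} extended this point of view to Hilbert modular forms, expressing the expected answer in terms of crystalline lifts. Their work suggests a way to study an irregular weight: use Hasse invariants and theta operators to move an eigenform to several regular weights, and recover the irregular crystalline condition from the regular ones.

The second step is a local problem, and in dimension two it is now well understood. After the quadratic case in \cite{DS}, Wiersema \cite{Wie} showed that for unramified $K$ and most small irregular weights, liftability is equivalent to liftability in two regular weights. Building on \cite{BBH}, Kansal, Levin and Savitt \cite[Theorem 1.5]{KLS} proved, for $p\geq7$ and $K\ne\Qp$, that every $p$-bounded crystalline locus is an intersection of regular ones inside the reduced Emerton--Gee stack for $\GL_2$. They used their local results to reduce local-global compatibility in partial weight one to the case of regular weights. These arguments depend on explicit descriptions of two-dimensional reductions, through extensions of rank one Kisin modules or through charts for potentially Barsotti--Tate stacks.

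In this paper we treat all dimensions. The regular weights that arise have width of the order of $(n-1)p$, and we do not attempt to describe their reductions. We show that their intersections can be determined without doing so.

\begin{theorem}[Theorem \ref{main}]\label{introA}
Let $K/\Qp$ be unramified of degree $f\geq2$. Let $\lambda$ be a weight for $\GL_n$ whose entries at each embedding differ by at most $p-2n$. There are explicit regular weights $\lambda^{S_1},\dots,\lambda^{S_r}$, with $r\le3$, such that a representation $\rho:G_K\to\GL_n(\Fpb)$ has a crystalline lift of weight $\lambda$ if and only if it has a crystalline lift of each weight $\lambda^{S_i}$. Moreover, the special fibre of the crystalline lifting ring of weight $\lambda$ is the scheme-theoretic intersection of those of weights $\lambda^{S_i}$. One can take $r=2$ if $f$ is even or if $\lambda$ is regular at some embedding.
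\end{theorem}

The intersection is taken in the full lifting ring, without passing to reduced subschemes. For $K=\Qp$ the theorem is false (Remark \ref{Qp}), but after a quadratic base change a single regular weight suffices (Corollary \ref{oneweight}).

One direction of Theorem \ref{introA} comes from a more flexible criterion, which we apply to automorphic forms. Galois representations for holomorphic limits of discrete series on unitary groups were constructed by Goldring \cite{Gol} and Goldring--Nicole \cite{GN}. Their construction uses congruences with forms of very large weight, and does not describe the representation at $p$. We prove the following higher rank analogue of the implication from geometric modularity to crystalline liftability in \cite{DS}.

\begin{theorem}[Theorem \ref{global}]\label{introB}
Let $X$ be a compact unitary Shimura variety of even rank $n$ for a CM field $F$, as in Section \ref{setting}, with hyperspecial level at $p$. Let $v\mid p$ be a place with $[F_v:\Qp]\geq3$ above which the signature is $(n/2,n/2)$. Let $\kappa$ be the weight of a holomorphic discrete series or limit of discrete series, with expected Hodge--Tate weights $\lambda$, and suppose that $p>C(1+|\lambda|)$, where $C$ depends only on $n$ and $[F:\Q]$. If $\rho$ arises from a mod $p$ eigenform of weight $\kappa$, then $\rho|_{G_{F_v}}$ has a crystalline lift of weight $\lambda$.
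\end{theorem}

The weight may be irregular at every embedding above $v$, and nothing is assumed about $\rho$ or about liftability of the form. For absolutely irreducible $\rho$ we prove the same statement over the mod $p$ Hecke algebra. We do not prove the converse implication. We also note that for $n=2$ our range of weights is smaller than those of \cite{Wie,KLS}.

We now describe the proofs. A crystalline lift gives a lattice $(N_j)_{j\in\Z/f\Z}$ in the $(\varphi,\Gamma)$-module of $\rho$, on which $\Gamma$ acts trivially modulo the variable $u$. This condition concerns each $j$ separately. We may therefore build a new lattice by taking its $j$th component from a lift that depends on $j$. For suitable weights the result lies in the Fontaine--Laffaille range, and the action of $\Gamma$ identifies its weight. In the other direction, we place all representations of weight $\lambda$ in one irreducible family. We modify its lattice so that it has the required regular type, and show that lifting is unobstructed at one split point.

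For Theorem \ref{introB} we construct, for each $j$, a congruence with a regular weight that is small enough for this gluing and positive enough for Kodaira vanishing. The main points are the injectivity of a theta operator and an inequality for degrees of automorphic bundles on curves.

\subsubsection*{Outline of paper}
Sections \ref{wach} and \ref{reductions} contain what we need about Wach modules and their reductions. The regular weights and the local results are stated in Section \ref{statements}, and the two directions are proved in Sections \ref{matching} and \ref{regular}. Section \ref{unitary} deals with unitary Shimura varieties. Three computations are postponed to the appendix.

\subsection*{Notation}
Throughout, $p>2$ and $K/\Qp$ is unramified of degree $f$. Our coefficient field is a finite extension $L/\Qp$, which we enlarge when necessary, with integers $\cO$, uniformiser $\varpi$ and residue field $\F$. The embeddings $\tau_j:K\to L$ are indexed by $\Sigma=\Z/f\Z$ so that $\tau_j=\Fr\circ\tau_{j+1}$.

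A \emph{weight} is a tuple $\lambda=(\lambda_j)_{j\in\Sigma}$ with $\lambda_j=(\lambda_{j,1}\geq\dots\geq\lambda_{j,n})\in\Z^n$. It is \emph{regular} if all inequalities are strict. We put $\lambda_j^+=\lambda_{j,1}$ and $\lambda_j^-=\lambda_{j,n}$, and call $h(\lambda)=\max_j(\lambda_j^+-\lambda_j^-)$ the \emph{width}. For a tuple of integers $\nu$, we write $|\nu|$ for the largest absolute value of an entry and $x^\nu$ for the diagonal matrix with entries $x^{\nu_i}$.

\subsubsection*{$p$-adic Hodge theory}
The cyclotomic character has Hodge--Tate weight $1$. Given $\rho:G_K\to\GL_n(\F)$, let $R^\square$ be its universal lifting ring. Let $R^\lambda$ be the reduced $\cO$-flat quotient whose $\Zpb$-points are the crystalline lifts with $\tau_j$-labelled Hodge--Tate weights $\lambda_j$ \cite{Kis}.

A \emph{test ring} is a finite local $\F$-algebra $A$ with residue field $\F$. We say that $\rho_A:G_K\to\GL_n(A)$ \emph{has weight $\lambda$} if the map $R^\square\to A$ which it defines factors through $R^\lambda$. This is unaffected by conjugation and by enlarging $L$. For $A=\F$ it means that $\rho$ has a crystalline lift of weight $\lambda$.

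\section{Wach modules and Galois representations}\label{wach}

\subsection{Background on Wach modules}
Let $\varphi$ and $\Z_p^\times$ act on $\Z_p[[\pi]]$ by $1+\pi\mapsto(1+\pi)^p$ and $1+\pi\mapsto(1+\pi)^b$. Following \cite{Wach}, put
\[
q=\sum_{b\in\F_p}(1+\pi)^{[b]},\qquad u=q-p.
\]
Up to units, $u$ is $\pi^{p-1}$ and $q$ is $\varphi(\pi)/\pi$. The invariants of $\mu_{p-1}\subset\Z_p^\times$ are $\Z_p[[u]]$. Fix a topological generator $\gamma$ of $\Gamma=1+p\Z_p$. Then
\begin{equation}\label{formulas}
\varphi(u)\in uq^{p-1}\Z_p[[u]]^\times,\qquad\gamma(u)=u(1+cq),\qquad\gamma(q)=q(1+cu)
\end{equation}
for a unit $c\in\Z_p[[u]]$. Indeed $\gamma$ is trivial modulo $u$ and modulo $q$, and the linear coefficient of $\gamma(u)-u$ has valuation one. We write $c_0\in\F_p^\times$ for the residue of $c$. Modulo $p$ we have $q=u$ and $\varphi(u)=u^p$.

\begin{definition}
Let $A$ be a $p$-adically complete noetherian $\cO$-algebra. A \emph{Wach module} over $A$ consists of finite free $A[[u]]$-modules $N_j$ for $j\in\Sigma$, isomorphisms $(\varphi^*N_{j-1})[1/q]\cong N_j[1/q]$, and compatible semilinear actions of $\gamma$ which are trivial modulo $u$.
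\end{definition}

In bases $e_j$, written as row vectors, we have $\varphi(e_{j-1})=e_j\Phi_j$ and $\gamma(e_j)=e_jG_j$, where
\begin{equation}\label{commute}
G_j\gamma(\Phi_j)=\Phi_j\varphi(G_{j-1}),\qquad G_j\equiv1\bmod u.
\end{equation}
We say that $N$ has \emph{type} $\mu$ if $\Phi_j\in\GL_n(A[[u]])\,q^{\mu_j}\GL_n(A[[u]])$ for all $j$.

\subsection{Passing to Galois representations}
For a representation $\rho_A$ on a finite free $A$-module, we write $D(\rho_A)$ for Fontaine's \'etale $(\varphi,\Gamma)$-module of its $A$-linear dual, in the variable $u$. We let $D(\rho_A)_j$ be the $\tau_{j+1}$-component, so that $\varphi$ maps the component $j-1$ to the component $j$. After taking $\mu_{p-1}$-invariants, Berger's theorem reads as follows.

\begin{theorem}[{\cite[\S III.4]{Ber}}]\label{berger}
If $T$ is a stable $\cO$-lattice in a crystalline representation, then $D(T)$ is generated by a Wach module $N(T)$ over $\cO$, functorially in $T$. Every Wach module over $\cO$ arises in this way. The elementary divisors of $\Phi_j$ over $\cO[[u]]_{(q)}$ are the $q^{\mu_{j,i}}$, where $\mu_j$ lists the $\tau_j$-labelled Hodge--Tate weights of $T$.
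\end{theorem}

\begin{lemma}\label{powerseries}
Let $N$ be a Wach module of type $\mu$ over $P=\cO[[t_1,\dots,t_r]]$, and let $P\to A$ be a surjection onto a test ring. If $D(\rho_A)\cong(N\otimes_PA)[1/u]$, then $\rho_A$ has weight $\mu$.
\end{lemma}
\begin{proof}
Fontaine's equivalence over the finite quotients of $P$ gives a lift of $\rho_A$ to $P$. By Theorem \ref{berger}, all its $\Zpb$-points are crystalline of weight $\mu$. These points are dense in the reduced ring $P$, so $R^\square\to P$ factors through $R^\mu$.
\end{proof}

\subsection{A family of Wach modules}
The next construction is that of Wach \cite{Wach}, with coefficients.

\begin{lemma}\label{standard}
Suppose $h=h(\lambda)\leq p-2$ and let $g\in\GL_n(A)^\Sigma$. There is a unique Wach module $N(\lambda,g)$ over $A$ with $\Phi_j=q^{\lambda_j}g_j$. It satisfies
\[
G_j\equiv(1+cu)^{-\lambda_j}\bmod uq^{p-1-h}.
\]
\end{lemma}
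\begin{proof}
Equation \eqref{commute} becomes
\[
G_j=q^{\lambda_j}g_j\varphi(G_{j-1})g_j^{-1}q^{-\lambda_j}(1+cu)^{-\lambda_j}.
\]
Write $G_j=1+uY_j$. By \eqref{formulas}, the equation takes the form
\[
Y_j=u^{-1}\bigl((1+cu)^{-\lambda_j}-1\bigr)+q^{p-1-h}\Psi_j(Y_{j-1}),
\]
with $\Psi_j$ a $\varphi$-semilinear endomorphism of $M_n(A[[u]])$. The right side is a contraction for the $(p,u)$-adic topology.
\end{proof}

\section{Reductions of crystalline representations}\label{reductions}

\subsection{Wach lattices}
\begin{definition}
Let $D$ be an \'etale $(\varphi,\Gamma)$-module over $\F$ of any rank. A \emph{Wach lattice} in $D$ is a collection of $\F[[u]]$-lattices $N_j\subset D_j$ with $(\gamma-1)N_j\subset uN_j$. For $a,b\in\Z^\Sigma$, it has \emph{heights in} $[a,b]$ if
\[
u^{b_j}N_j\subset\varphi^*N_{j-1}\subset u^{a_j}N_j\quad\text{for all }j,
\]
where $\varphi^*N_{j-1}$ is identified with the lattice spanned by $\varphi(N_{j-1})$.
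\end{definition}

The operator $\partial=u^{-1}(\gamma-1)$ acts linearly on $N_j/uN_j$. We call the eigenvalues of $-c_0^{-1}\partial$ the \emph{exponents} of $N_j$. For $N(\lambda,g)$ over $\F$ they are $\lambda_j\bmod p$, by Lemma \ref{standard}. Part (2) of the next lemma has a counterpart for Breuil--Kisin modules in \cite{BGK}.

\begin{lemma}\label{exist}
Suppose that $\rho_A$ has weight $\mu$.
\begin{enumerate}
\item $D(\rho_A)$ contains an $A$-stable Wach lattice with heights in $[\mu^-,\mu^+]$.
\item If $A=\F$ and $L$ is large enough, it can be chosen with exponents $\mu_j\bmod p$ at each $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernels of the $\Zpb$-points of $R^\mu$ have zero intersection. By compactness, $R^\mu\to A$ factors through a reduced quotient $B$ which is finite flat over $\cO$. Theorem \ref{berger} gives a $B$-stable Wach module $N\subset D(\rho_B)$ over $\cO$. We have
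\[
q^{\mu_j^+}N_j\subset\varphi^*N_{j-1}\subset q^{\mu_j^-}N_j,
\]
because this holds both after inverting $q$ and after localising at $(q)$. The image of $N\otimes_BA$ in $D(\rho_A)$ proves (1).

For (2), take $B=\cO$. Put $M=\varphi^*N_{j-1}$ and localise at $(q)$. As $\gamma$ is trivial on $M/qM$, it acts on $q^{-i}M/q^{1-i}M$ by $(1+cu)^{-i}$. Filter $N_j/qN_j$ by the images of $N_j\cap q^{-i}M$. This shows that the eigenvalues of $G_j$ at $u=-p$ are the values of $(1+cu)^{-\mu_{j,i}}$. Hence the eigenvalues of $u^{-1}(G_j-1)$ modulo $(\varpi,u)$ are the $-c_0\mu_{j,i}$.
\end{proof}

For $x\in\Z^\Sigma$ put
\[
\alpha_j(x)=\sum_{t\geq1}p^{-t}x_{j+t},\qquad\text{so that}\qquad p\alpha_{j-1}(x)=x_j+\alpha_j(x).
\]
These numbers govern maps between rank one Kisin modules in \cite{GLS,Wie}. In any rank they bound the distance between two lattices.

\begin{lemma}\label{compare}
Let $N,N'\subset D$ have heights in $[a,b]$ and $[a',b']$ respectively. Then $u^{\lfloor\alpha_j(b'-a)\rfloor}N_j\subset N'_j$. In particular, if $b_j-a_j\leq p-2$ for all $j$, then at most one lattice has heights in $[a,b]$.
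\end{lemma}
\begin{proof}
Let $\delta_j$ be the least integer with $u^{\delta_j}N_j\subset N_j'$. Then
\[
u^{\delta_j+b_j'-a_j}\varphi^*N_{j-1}\subset u^{b_j'}N_j'\subset\varphi^*N'_{j-1}.
\]
Thus $p\delta_{j-1}\leq\delta_j+b_j'-a_j$. Iterating gives $\delta_j\leq\alpha_j(b'-a)$.
\end{proof}

\subsection{The shape of lattices of small height}
The following is a version with coefficients of the comparison with Fontaine--Laffaille theory in \cite{Wach}. We include a direct proof.

\begin{proposition}\label{shape}
Let $A$ be a test ring. Let $N\subset D(\rho_A)$ be an $A$-stable Wach lattice with heights in $[a,b]$, where $b_j-a_j\leq p-2$ for all $j$. Then $N\cong N(\nu,g)$ for some $g\in\GL_n(A)^\Sigma$ and some weight $\nu$ with $a_j\leq\nu_{j,i}\leq b_j$. Moreover, $\rho_A$ has weight $\nu$.
\end{proposition}
\begin{proof}
Write $D=D(\rho_A)$ and let $\fm\subset A$ be the maximal ideal. Both $\fm N$ and $N\cap\fm D$ are lattices in $\fm D$ with heights in $[a,b]$, so they are equal. Hence $N_j/\fm N_j$ is free of rank $n$ over $\F[[u]]$. Lifts of a basis generate $N_j$ and form a basis of $D_j$ over $A((u))$. Thus $N_j$ is free over $A[[u]]$.

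Choose bases $e_j$. Fix $j$, and put $h=b_j-a_j$, $M=\varphi^*N_{j-1}$ and $\Lambda=u^{b_j}N_j$. Then $u^hM\subset\Lambda\subset M$, and $\Lambda$ is stable under $\partial$. The basis $\varphi(e_{j-1})$ is fixed by $\gamma$ modulo $u^pM$. So $\partial$ acts on
\[
M/u^hM=A^n\otimes_{\F}\F[u]/u^h
\]
through the second factor. There it has eigenvectors $v_i=u^i+\cdots$, for $0\leq i<h$, with distinct eigenvalues $c_0i$. Therefore $\Lambda/u^hM=\bigoplus_i\Lambda_i\otimes v_i$ for submodules $\Lambda_i\subset A^n$. Stability under $u$ gives $\Lambda_i\subset\Lambda_{i+1}$, and so $\Lambda=\sum_i\Lambda_iu^i+u^hM$.

The map $\Lambda\to M$ stays injective modulo $\fm$, so $M/\Lambda=\bigoplus_iA^n/\Lambda_i$ is $A$-flat. The $\Lambda_i$ are therefore direct summands. A basis of $A^n$ adapted to them gives
\[
\Phi_j=B_ju^{\nu_j}g_j,\qquad B_j\in\GL_n(A[[u]]),\quad g_j\in\GL_n(A),
\]
with $\nu$ as in the statement.

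Replace every $e_j$ by $e_jB_j$. Then $\Phi_j$ becomes $u^{\nu_j}g_j\varphi(B_{j-1})$. This has the same form, with $g_j$ replaced by $g_jB_{j-1}(0)$ and with the new $B_j$ congruent to $1$ modulo $u^2$. If all $B_j\equiv1\bmod u^s$ with $s\geq1$, the same operation improves this to $u^{ps-p+2}$. The process converges to bases in which $B_j=1$. By Lemma \ref{standard} we get $N\cong N(\nu,g)$.

For the last assertion, lift $g$ to a power series ring over $\cO$ surjecting onto $A$, and apply Lemmas \ref{standard} and \ref{powerseries}.
\end{proof}

\section{Statements of the main results}\label{statements}

\subsection{The regular weights}
Put $m=n-1$, $\eta=(m,\dots,1,0)$ and $\xi=(0,1,\dots,m)$. We write $1_S$ for the indicator function of a subset $S\subset\Sigma$.

\begin{definition}
For a weight $\lambda$ and $S\subset\Sigma$, define the weight $\lambda^S$ by
\[
\lambda^S_j=\lambda_j-1_S(j)\,\xi+1_S(j-1)\,p\eta.
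\]
\end{definition}

For $n=2$ this is the weight shift of the partial theta operators indexed by $S$. The weight $\lambda^S$ is regular as soon as $S$ meets $\{j-1,j\}$ for every $j$ at which $\lambda$ is irregular.

\begin{example}\label{ex}
Let $n=4$, $f=2$ and $\lambda_0=\lambda_1=(1,1,0,0)$, the weight of an abelian surface. Then
\[
\lambda^{\{0\}}=\bigl((1,0,-2,-3),\ (3p+1,2p+1,p,0)\bigr),
\]
and $\lambda^{\{1\}}$ is obtained by exchanging the two embeddings.
\end{example}

\subsection{The statement}
\begin{theorem}\label{main}
Suppose $f\geq2$ and $h(\lambda)\leq p-2n$. Let $\cS$ be a family of proper subsets of $\Sigma$ with empty intersection, and let $A$ be a test ring. Then $\rho_A:G_K\to\GL_n(A)$ has weight $\lambda$ if and only if it has weight $\lambda^S$ for every $S\in\cS$. Equivalently,
\[
\ker(R^\square\to R^\lambda/\varpi)=\sum_{S\in\cS}\ker(R^\square\to R^{\lambda^S}/\varpi).
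\]
\end{theorem}
\begin{proof}
Combine Propositions \ref{toirregular} and \ref{toregular}.
\end{proof}

To deduce Theorem \ref{introA}, colour $\Sigma$ so that $j-1$ and $j$ have different colours whenever $\lambda_j$ is irregular, using at least two colours. Take for $\cS$ the complements of the colour classes. Three colours always suffice, and two suffice if $f$ is even or some $\lambda_j$ is regular. The condition on $\cS$ should be compared with the transversality condition in \cite[Theorem 1.7]{KLS}.

\begin{corollary}\label{oneweight}
Suppose that $f\geq1$ is odd and $h(\lambda)\leq p-2n$. Let $K'/K$ be the unramified quadratic extension, regard $\lambda$ as a weight for $K'$, and let $S\subset\Z/2f\Z$ be the set of even classes. Then $\rho_A$ has weight $\lambda$ if and only if $\rho_A|_{G_{K'}}$ has the regular weight $\lambda^S$.
\end{corollary}
\begin{proof}
One implication follows by restriction and Theorem \ref{main}. Suppose that $\rho_A|_{G_{K'}}$ has weight $\lambda^S$. Conjugating by an element of $G_K\setminus G_{K'}$ shows that it also has weight $\lambda^{S+f}$. As $S\cap(S+f)=\emptyset$, it has weight $\lambda$. By Corollary \ref{FL} below, its $(\varphi,\Gamma)$-module contains a lattice $N(\lambda,g)$.

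This module is obtained by repeating the components of $D(\rho_A)$ twice. By uniqueness in Lemma \ref{compare}, the lattice has period $f$. It thus defines a lattice of type $\lambda$ in $D(\rho_A)$, and Proposition \ref{shape} applies.
\end{proof}

For instance, let $p\geq11$. A representation $G_\Qp\to\GL_4(\Fpb)$ has a crystalline lift of weight $(1,1,0,0)$ exactly when its restriction to $G_{\Q_{p^2}}$ has a lift of the regular weight in Example \ref{ex}.

\begin{remark}\label{Qp}
The base change cannot be avoided. Let $K=\Qp$ and $p\geq5$. The split and non-split extensions of two distinct unramified characters have the same Serre weights. By the Breuil--M\'ezard conjecture for $\GL_2(\Qp)$, proved in \cite{Pas,HT}, they have crystalline lifts of the same regular weights. Only the split one is unramified, so only it has a lift of weight $(0,0)$.
\end{remark}

\section{Matching of Wach lattices}\label{matching}

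\subsection{A gluing criterion}
\begin{proposition}\label{glue}
Let $\lambda$ be a weight, and let $a_j\leq\lambda_j^-\le\lambda_j^+\leq b_j$ be integers with $b_j-a_j\leq p-2$. For each $j\in\Sigma$ let $\mu^{(j)}$ be a weight with $\mu^{(j)}_j\equiv\lambda_j\bmod p$. Assume that for each $j$ the weights $\mu=\mu^{(j-1)}$ and $\nu=\mu^{(j)}$ satisfy
\begin{equation}\label{gluecond}
a_j\leq\mu_j^--\lfloor\alpha_j(\nu^+-\mu^-)\rfloor,\qquad\mu_j^++\lfloor\alpha_j(\mu^+-\nu^-)\rfloor\leq b_j.
\end{equation}
If $\rho_A$ has weight $\mu^{(j)}$ for every $j$, then $D(\rho_A)\cong N(\lambda,g)[1/u]$ for some $g$, and $\rho_A$ has weight $\lambda$.
\end{proposition}
\begin{proof}
Let $N^{(j)}$ be a lattice given by Lemma \ref{exist}(1) for $\mu^{(j)}$, and set
\[
N_j=N^{(j)}_j.
\]
This is an $A$-stable Wach lattice. Fix $j$, and let $\delta,\delta'$ be the two integer parts in \eqref{gluecond}, in that order. Lemma \ref{compare} gives the outer inclusions in
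\[
u^{\mu_j^++\delta'}N_j\subset u^{\mu_j^+}N_j^{(j-1)}\subset\varphi^*N_{j-1}\subset u^{\mu_j^-}N_j^{(j-1)}\subset u^{\mu_j^--\delta}N_j.
\]
So $N$ has heights in $[a,b]$. By Proposition \ref{shape}, $N\cong N(\lambda',g)$ and $\rho_A$ has weight $\lambda'$, where the entries of $\lambda'_j$ lie in $[a_j,b_j]$.

Now repeat the construction for the residual representation, using the lattices of Lemma \ref{exist}(2). The result has heights in $[a,b]$ and exponents $\mu_j^{(j)}\equiv\lambda_j$ at $j$. By uniqueness it is the reduction of $N(\lambda',g)$. Hence $\lambda_j'\equiv\lambda_j\bmod p$ as multisets. Both lie in an interval of length less than $p$, so $\lambda'=\lambda$.
\end{proof}

\begin{corollary}\label{FL}
If $h(\lambda)\leq p-2$ and $\rho_A$ has weight $\lambda$, then $D(\rho_A)\cong N(\lambda,g)[1/u]$ for some $g\in\GL_n(A)^\Sigma$.
\end{corollary}
\begin{proof}
Take $\mu^{(j)}=\lambda$ and $[a,b]=[\lambda^-,\lambda^+]$.
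\end{proof}

The next form of the criterion is the one used in Section \ref{unitary}.

\begin{corollary}\label{criterion}
Put $r=(p-3)/2$ and suppose $|\lambda|\leq r$. Assume that for each $j$ the representation $\rho_A$ has a weight $\mu^{(j)}$ such that
\[
\mu_j^{(j)}\equiv\lambda_j\bmod p\qquad\text{and}\qquad\sum_{t\geq1}p^{1-t}\,|\mu^{(j)}_{j+t}|\leq r.
\]
Then $\rho_A$ has weight $\lambda$.
\end{corollary}
\begin{proof}
With $\mu,\nu$ as in Proposition \ref{glue}, we have
\[
|\mu_j|+\sum_{t\geq1}p^{-t}\bigl(|\mu_{j+t}|+|\nu_{j+t}|\bigr)\leq r+r/p<r+1.
\]
So \eqref{gluecond} holds with $[a_j,b_j]=[-r,r]$.
\end{proof}

\subsection{Obtaining irregular lifts}
\begin{proposition}\label{toirregular}
In the setting of Theorem \ref{main}, if $\rho_A$ has weight $\lambda^S$ for all $S\in\cS$, then it has weight $\lambda$.
\end{proposition}
\begin{proof}
Put $h=h(\lambda)$, so that $h+2m\leq p-2$. For any $S,S'$ we have
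\[
(\lambda^{S'})_i^+-(\lambda^S)_i^-\leq h+m+pm\,1_{S'}(i-1).
\]
It follows that
\[
\alpha_j\bigl((\lambda^{S'})^+-(\lambda^S)^-\bigr)\leq m\,1_{S'}(j)+\frac{h+2m}{p-1}<m\,1_{S'}(j)+1.
\]
For each $j$ choose $S_j\in\cS$ with $j\notin S_j$, and put $\mu^{(j)}=\lambda^{S_j}$. Then $\mu^{(j)}_j\equiv\lambda_j\bmod p$. The two integer parts in \eqref{gluecond} are at most $0$ and $m$ respectively. Since $j-1\notin S_{j-1}$, the weight $\mu=\mu^{(j-1)}$ has $\mu_j^+=\lambda_j^+$ and $\mu_j^-\geq\lambda_j^--m$. So Proposition \ref{glue} applies with $[a_j,b_j]=[\lambda_j^--m,\lambda_j^++m]$.
\end{proof}

\section{Obtaining regular lifts}\label{regular}

We construct crystalline lifts by deforming Wach modules. Bartlett \cite{Bar} uses a related strategy for Breuil--Kisin modules with weights in $[0,p]$.

\subsection{Obstructions to lifting}
Let $N$ be a Wach module of type $\mu$ over $\F$, and put $M_j=\varphi^*N_{j-1}$. The operators $\varphi$ and $\gamma$ act on $\End(N[1/u])$ by conjugation. Inside this module set
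\[
C_j^1=\End(N_j)+\End(M_j),\qquad C_j^2=u\End(N_j)+u^2\End(M_j).
\]
As $\gamma$ is trivial on $N_j/uN_j$ and on $M_j/u^2M_j$, we obtain a map
\begin{equation}\label{dmap}
\begin{gathered}
d:\bigoplus_j\bigl(C_j^1\oplus u\End(N_j)\bigr)\to\bigoplus_jC_j^2,\\
d(x,y)_j=(\gamma-1)x_j+y_j-\varphi(y_{j-1}).
\end{gathered}
\end{equation}

\begin{lemma}\label{obstruction}
Suppose that $d$ is surjective. Then every Wach module of type $\mu$ over $\F[[t_1,\dots,t_r]]$ which reduces to $N$ lifts to a Wach module of type $\mu$ over $P=\cO[[t_1,\dots,t_r]]$.
\end{lemma}
\begin{proof}
In suitable bases, a module of type $\mu$ is a solution of \eqref{commute} with $\Phi_j=q^{\mu_j}W_j$ and $W_j$ invertible. Let $A'\to A$ be a surjection of Artinian local $\cO$-algebras with residue field $\F$ and kernel $I\cong\F$. We first show that a solution $(W_j,G_j)$ over $A$ which deforms $N$ lifts to $A'$.

Lift the matrices arbitrarily, keeping $G_j\equiv1\bmod u$. By \eqref{formulas},
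\[
1+E_j:=G_j\gamma(\Phi_j)\varphi(G_{j-1})^{-1}\Phi_j^{-1}=U\,q^{\mu_j}Vq^{-\mu_j},
\]
where
\[
U=G_j(1+cu)^{\mu_j}\equiv1\bmod u,\qquad V=\gamma(W_j)\varphi(G_{j-1})^{-1}W_j^{-1}\equiv1\bmod uq.
\]
The $(s,t)$ entry of $U^{-1}E_j=q^{\mu_j}Vq^{-\mu_j}-U^{-1}$ thus lies in
\[
uq^{\min(0,\mu_{j,s}-\mu_{j,t}+1)}A'[[u]].
\]
It also vanishes over $A$, and $u,q$ are units of $A'((u))$. Hence $U^{-1}E_j\in I\otimes C_j^2$. Over $\F$ we have $U^{-1}=u^{\mu_j}Vu^{-\mu_j}$, so the reduction of $U$ preserves both $N_j$ and $M_j$. Therefore $E_j\in I\otimes C_j^2$.

Take $x_j\in I\otimes C_j^1$ and $y_j\in I\otimes u\End(N_j)$. Replacing $\Phi_j$ by $(1+x_j)\Phi_j$ and $G_j$ by $(1+y_j)G_j$ adds $d(x,y)$ to $E$. It preserves the type, because the two summands of $C_j^1$ multiply $\Phi_j$ by integral matrices on the left and on the right. We can thus arrange that $E=0$. A change of basis which is trivial over $A$ restores the form $q^{\mu_j}W_j$.

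Finally, put $P_k=P/\fm_P^k$. Apply the above inductively along the surjections $P_{k+1}\to P_k\times_{P_k/\varpi}P_{k+1}/\varpi$, and pass to the limit.
\end{proof}

\subsection{Lifting the family}
\begin{proposition}\label{toregular}
Suppose $h(\lambda)\leq p-2n$ and $S\neq\Sigma$. If $\rho_A$ has weight $\lambda$, then it has weight $\lambda^S$.
\end{proposition}
\begin{proof}
Let $\mathcal G=\GL_{n,\F}^\Sigma$. The universal module $N(\lambda,g)[1/u]$ defines a morphism from $\mathcal G$ to the Emerton--Gee stack. That stack has a closed crystalline substack of weight $\lambda^S$, with versal rings $R^{\lambda^S}$ \cite[\S4.8]{EG}. So there is a closed subscheme $\mathcal G'\subset\mathcal G$ whose points in test rings are those $g$ for which the associated representation has weight $\lambda^S$. By Corollary \ref{FL}, we must show that $\mathcal G'=\mathcal G$. As $\mathcal G$ is integral, it suffices to show that $\mathcal G'$ contains the formal neighbourhood of one point.

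\emph{The modified lattice.} Put $h=h(\lambda)$ and $\xi_j=1_S(j)\xi$. Let $N^S\subset N(\lambda,g)$ have bases $e_ju^{\xi_j}$. By Lemma \ref{standard}, the off-diagonal entries of $G_j$ are divisible by $u^{p-h}$. As $p-h>m$, the action of $\gamma$ on $N^S$ is trivial modulo $u$. Thus $N^S$ is a Wach module, with Frobenius matrices
\[
\Phi_j^S=u^{\lambda_j-\xi_j}g_ju^{p\xi_{j-1}}.
\]

\emph{The base point.} Let $w_0$ be the antidiagonal permutation matrix. Choose monomial matrices $g_j^\circ\in\GL_n(\F)$ such that $g_j^\circ=w_0$ whenever $j-1\in S$, and such that $g_{f-1}^\circ\cdots g_0^\circ$ is diagonal with distinct entries. This is possible for $\F$ large because $S\neq\Sigma$.

Over the completed local ring of $\mathcal G$ at $g^\circ$, the module $N^S$ has type $\lambda^S$. This is clear at $j$ if $j-1\notin S$. Otherwise we can write $g_jw_0=bb'$, with $b$ upper triangular and $b'$ lower triangular. With $\nu=\lambda_j-\xi_j$ we get
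\[
\Phi_j^S=(u^\nu bu^{-\nu})\,u^{\nu+p\eta}\,(u^{-p\eta}b'u^{p\eta})\,w_0,
\]
and the two bracketed factors are integral and invertible.

\emph{Vanishing of the obstructions.} By Lemmas \ref{obstruction} and \ref{powerseries}, it remains to show that \eqref{dmap} is surjective for the fibre of $N^S$ at $g^\circ$. By uniqueness in Lemma \ref{standard}, this fibre is a sum of $n$ modules of rank one. Each summand is given by indices $s_j\in\{1,\dots,n\}$, with $s_{j+1}=n+1-s_j$ for $j\in S$, and has type $(\lambda^S_{j,s_j})_j$.

The map $d$ splits according to ordered pairs $s,s'$ of summands. The corresponding part of $\End(N^S)$ has bases with $\varphi(e_{j-1})=b_ju^{r_j}e_j$, where
\[
r_j=\lambda^S_{j,s_j}-\lambda^S_{j,s_j'},\qquad b_j\in\F^\times.
\]
If $s=s'$ then $r=0$, and otherwise $\prod_jb_j\neq1$. Write $\langle r_j\rangle\in[0,p-1]$ for the residue of $r_j$ modulo $p$. By Lemma \ref{rankone}, it is enough to check that
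\begin{equation}\label{star}
r_{j+1}+p(\langle r_j\rangle+1)\geq0\quad\text{for all }j.
\end{equation}
If $j\notin S$, this holds because $|r_{j+1}|\leq h+m<p$. If $j\in S$, put $t=s_j'-s_j$. Then $r_{j+1}\geq-pt-(h+m)$, which settles the case $t\leq0$. If $t>0$, then
\[
r_j\equiv\lambda_{j,s_j}-\lambda_{j,s_j'}+t\bmod p,
\]
and the right side lies in $[t,h+m]$. So $\langle r_j\rangle\geq t$, and \eqref{star} follows.
\end{proof}

\section{Geometric modularity for unitary groups}\label{unitary}

\subsection{The Shimura varieties}\label{setting}
Let $F=EF^+$, where $E$ is an imaginary quadratic field in which $p$ splits, and $F^+$ is a totally real field in which $p$ is unramified. Fix an embedding $E\to\Qp$ and an isomorphism $\Qpb\cong\mathbb C$. Let $\Sigma_F$ be the set of embeddings $F\to L$ extending that of $E$. It is a CM type, and it is stable under $\Fr$.

Let $G$ be the unitary similitude group of an $n$-dimensional hermitian space over $F$ which is definite at some real place of $F^+$. Let $X/\cO$ be the PEL model of its Shimura variety at a neat level which is hyperspecial at $p$. It is smooth and projective \cite{Lan}. We write $\Xb$ for its special fibre, and assume that its components are geometrically connected.

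For $\tau\in\Sigma_F$, let $H_\tau$ be the $\tau$-part of the first de Rham cohomology of the universal abelian scheme. Let $\omega_\tau\subset H_\tau$ be the Hodge subbundle, of rank $a_\tau$, and put $Q_\tau=H_\tau/\omega_\tau$.

An \emph{automorphic weight} $\kappa$ consists of vectors $\kappa_\tau\in\Z^{a_\tau}\times\Z^{n-a_\tau}$, weakly decreasing in each block. Applying the corresponding Schur functors to the $\omega_\tau$ and $Q_\tau$ gives a vector bundle $\cV_\kappa$. A mod $p$ form of weight $\kappa$ is an element of $H^0(\Xb,\cV_\kappa)$. We put
\[
\lambda(\kappa)_\tau=\kappa_\tau+(a_\tau-1,\dots,0;\ n-1,\dots,a_\tau).
\]
Holomorphic discrete series correspond to strictly decreasing $\lambda(\kappa)_\tau$. Their limits are obtained by allowing equality between the two blocks.

Let $\T$ be the $\cO$-algebra of spherical Hecke operators at the primes $\ell\neq p$ which split in $E$ and at which all data are unramified. It acts through prime-to-$p$ quasi-isogenies. We use the following known results.

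\begin{enumerate}[label=(X\arabic*)]
\item\label{KS} The Gauss--Manin connection is integrable, and the Kodaira--Spencer map identifies the tangent bundle with $\bigoplus_\tau\Hom(\omega_\tau,Q_\tau)$ \cite{Lan}.
\item\label{conj} On $\Xb$, Frobenius and Verschiebung give horizontal exact sequences
\[
0\to\Fr^*Q_{\Fr^{-1}\circ\tau}\to H_\tau\to\Fr^*\omega_{\Fr^{-1}\circ\tau}\to0.
\]
In particular, each $\det H_\tau$ is a torsion line bundle.
\item The line bundle $\cL=\bigotimes_\tau\det\omega_\tau$ is ample on $\Xb$ \cite{Lan}.
\item\label{hasse} If the Frobenius orbit of $\tau$ has size $f_\tau$, then $(\det\omega_\tau)^{p^{f_\tau}-1}$ has a section on $\Xb$ which is compatible with prime-to-$p$ isogenies and does not vanish on the dense $\mu$-ordinary locus \cite[\S\S3--4]{GN}.
\item\label{galois} Suppose that every $\lambda(\kappa)_\tau$ is strictly decreasing. Then $\T$ acts semisimply on $H^0(X_{\Qpb},\cV_\kappa)$. Each eigensystem has an associated semisimple representation $G_F\to\GL_n(\Qpb)$, whose Frobenius polynomials are the Hecke polynomials. It is crystalline above $p$, with $\tau$-labelled Hodge--Tate weights $\lambda(\kappa)_\tau$.
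\end{enumerate}
Statement \ref{galois} follows from Shin's base change theorem \cite[Appendix]{Gol} and from \cite{CH}. We normalise the Hecke polynomials, by a dual and a cyclotomic twist independent of $\kappa$, so that the weights are as stated.

\begin{theorem}\label{global}
Let $n=2a$. There is a constant $C$, depending only on $n$ and $[F:\Q]$, with the following property. Let $v$ be a place of $F$ induced by an element of $\Sigma_F$. Assume that $[F_v:\Qp]\geq3$ and that $a_\tau=a$ for all $\tau$ inducing $v$. Let $\kappa$ be such that $\lambda=\lambda(\kappa)$ is weakly decreasing at every $\tau$, and suppose that $p>C(1+|\lambda|)$.

Let $\overline\T$ be the image of $\T$ in $\End H^0(\Xb,\cV_\kappa)$, and let $\fm\subset\overline\T$ be a maximal ideal with residue field $\F$. Let $\rho:G_F\to\GL_n(\F)$ be the associated semisimple representation.
\begin{enumerate}
\item The representation $\rho|_{G_{F_v}}$ has a crystalline lift of weight $(\lambda_\tau)_{\tau\mid v}$.
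\item If $\rho$ is absolutely irreducible, there is a representation $G_F\to\GL_n(\overline\T_\fm)$ with the Hecke polynomials as Frobenius polynomials, and its restriction to $G_{F_v}$ has weight $(\lambda_\tau)_{\tau\mid v}$.
\end{enumerate}
\end{theorem}

From now on we assume the hypotheses on $v$. We take $K=F_v$, and index the embeddings inducing $v$ by $\Sigma$.

\subsection{A theta operator}
By \ref{conj} we have maps $\omega_j\to\Fr^*\omega_{j+1}$. Their determinants are the partial Hasse invariants
\[
h_j\in H^0\bigl(\Xb,(\det\omega_{j+1})^p\otimes(\det\omega_j)^{-1}\bigr).
\]
They are not zero divisors: the signature is constant above $v$, so $\mu$-ordinary points are ordinary at $v$.

Let $Z\subset\Xb$ be the zero scheme of the map $\omega_1\to\Fr^*\omega_2$. On $Z$ the subbundles $\omega_1$ and $\Fr^*Q_2$ of $H_1$ coincide. Since \ref{conj} is horizontal, the derivative of this map along $Z$ is the Kodaira--Spencer map at $\tau_1$. Hence $Z$ is smooth of codimension $a^2$. The line bundle
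\[
\vartheta=\det\omega_1\otimes(\det Q_2)^{-p}
\]
is canonically trivial on $Z$.

The following operator is a vector-valued analogue of the determinant operator of B\"ocherer and Nagaoka \cite{BN}; see \cite{EM,Ort} for general theories of theta operators. We construct it with a Casimir splitting, as in \cite{CS}, because this makes its restriction to $Z$ visible.

\begin{proposition}\label{theta}
Suppose that $\ell=\lambda(\kappa)_1$ is weakly decreasing and $a(\ell_1-\ell_n+1)<p$. There is a $\T$-linear map
\[
\Theta:H^0(\Xb,\cV_\kappa)\to H^0(\Xb,\cV_\kappa\otimes\vartheta)
\]
such that $(\Theta s)|_Z=s|_Z$.
\end{proposition}
\begin{proof}
Let $\mathcal T\to\Xb$ be the scheme of bases of the $H_\tau$ whose first $a_\tau$ vectors span $\omega_\tau$. It is a torsor under a parabolic subgroup $P\subset\prod_\tau\GL_n$. By \ref{KS}, the connection form identifies the tangent bundle of $\mathcal T$ with the constant bundle $\mathfrak g=\bigoplus_\tau\mathfrak{gl}_n$. By integrability, this defines a $P$-equivariant action of the Lie algebra $\mathfrak g$ on $\cO_{\mathcal T}$, extending that of $\operatorname{Lie}P$.

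The Casimir element $\Cas=\sum_{i,k}E_{ik}E_{ki}$ of the factor $\tau_1$ commutes with $P$. Sections of the bundle attached to a representation $W$ of $P$ are equivariant functions $\mathcal T\to W$. So $\Cas$ acts on this sheaf of sections, functorially in $W$ and compatibly with Hecke correspondences.

Sections of $\cV_\kappa$ are killed by the $E_{ik}$ with $i\leq a<k$. For such $i,k$ we use
\[
E_{ik}E_{ki}+E_{ki}E_{ik}=2E_{ki}E_{ik}+E_{ii}-E_{kk}.
\]
Writing $\kappa_1=(\kappa';\kappa'')$, we find that $\Cas$ acts on $\cV_\kappa$ by the scalar
\[
\sigma=\sum_{i=1}^a\kappa_i'(\kappa_i'+1-2i)+\sum_{i=1}^a\kappa_i''(\kappa_i''+n+1-2i).
\]
Up to a constant independent of $\kappa$, this is $\sum_i(\ell_i-\frac{n-1}2)^2$.

Now consider $\mathcal W=\cV_\kappa\otimes\det\omega_1\otimes\bigwedge^aH_1^\vee$. Restriction to $\omega_1$ gives a surjection $\mathcal W\to\cV_\kappa$. Its kernel is filtered by the bundles $\cV_\kappa\otimes\bigwedge^t\omega_1\otimes\bigwedge^tQ_1^\vee$ with $1\leq t\leq a$. By Pieri's rule, these are filtered by bundles $\cV_\beta$. Here $\beta_1$ is obtained from $\kappa_1$ by adding $1$ on a set $I$ of $t$ indices in the first block and subtracting $1$ on a set $J$ of $t$ indices in the second. The scalar for $\beta$ exceeds $\sigma$ by
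\[
2\Bigl(t+\sum_{i\in I}\ell_i-\sum_{i\in J}\ell_i\Bigr).
\]
The bracket lies in $[1,a(\ell_1-\ell_n+1)]$, so it is nonzero modulo $p$.

Hence some polynomial in $\Cas$ kills the kernel and is the identity on $\cV_\kappa$. It defines a Hecke-equivariant splitting $\cV_\kappa\to\mathcal W$ of sheaves of $\F$-vector spaces. Let $\Theta$ be its composite with the map $\mathcal W\to\cV_\kappa\otimes\vartheta$ given by restriction to $\Fr^*Q_2\subset H_1$. On $Z$ the two restriction maps agree, so $(\Theta s)|_Z=s|_Z$.
\end{proof}

\subsection{Completing the proof}
Let $Y\to X$ be the bundle of full flags in all the $\omega_\tau$ and $Q_\tau$. It carries line bundles $\cO(\beta)$ such that, for an automorphic weight $\beta$, the direct image of $\cO(\beta)$ is $\cV_\beta$ and the higher direct images vanish.

\begin{proof}[Proof of Theorem \ref{global}]
All constants depend only on $n$ and $[F:\Q]$, and we increase $C$ as needed.

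\emph{Choice of an auxiliary integer.} We have $\cO(\kappa)\otimes K_Y^{-1}=\cO(\beta)$, where $\beta$ is strictly decreasing in each block and $|\beta|\leq|\lambda|+3n$. This line bundle is relatively ample over $X$ and is a quotient of the pullback of $\cV_\beta$. By Corollary \ref{nef}, there is an integer
\[
k=C_1(1+|\lambda|),\qquad C_1\geq1,
\]
such that $\cV_\kappa^\vee\otimes\cL^k$ and $\cO(\beta)\otimes\cL^{k-1}$ are nef on the special fibres. As $\cO(\beta)\otimes\cL^{k'}$ is ample for large $k'$, it follows that
\begin{equation}\label{ample}
\cO(\kappa)\otimes K_Y^{-1}\otimes\cL^k\quad\text{is ample on }\overline Y.
\end{equation}

\emph{The weight shift.} Apply to $H^0(\Xb,\cV_\kappa)$ the following operations:
\begin{itemize}
\item the operator $\Theta$, iterated $3k$ times;
\item multiplication by $(h_2h_3\cdots h_{f-1})^{pk}$;
\item multiplication by the $k$th powers of the sections in \ref{hasse}, for all $\tau\nmid v$.
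\end{itemize}
Proposition \ref{theta} applies at each iteration, as we may assume $a(5k+1)<p$. By Lemma \ref{restrict}, restriction to $Z$ is injective on $H^0(\Xb,\cV_\kappa)$. Hence $\Theta^{3k}$ is injective. We obtain a $\T$-linear injection
\begin{equation}\label{inject}
H^0(\Xb,\cV_\kappa)\hookrightarrow H^0(\Xb,\cV_{\widetilde\kappa}),\qquad\cV_{\widetilde\kappa}=\cV_\kappa\otimes\mathcal M,
\end{equation}
for a line bundle $\mathcal M$.

Put $\mu=\lambda(\widetilde\kappa)$, $\chi=(1,\dots,1;0,\dots,0)$ and $\chi'=(0,\dots,0;1,\dots,1)$. Above $v$ we have
\begin{align*}
\mu_0&=\lambda_0+p^2k\chi,&\mu_1&=\lambda_1+3k\chi,\\
\mu_2&=\lambda_2-pk\chi-3pk\chi',&\mu_t&=\lambda_t+(p-1)pk\chi\quad(3\leq t<f).
\end{align*}
These are strictly decreasing, and so are the $\mu_\tau$ for $\tau\nmid v$. Moreover,
\begin{equation}\label{small}
\mu_0\equiv\lambda_0\bmod p,\qquad\sum_{t\geq1}p^{1-t}|\mu_t|\leq2|\lambda|+3k+3k+2k\leq\frac{p-3}2.
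\end{equation}

\emph{Lifting to characteristic zero.} We claim that $\mathcal M\otimes\cL^{-k}$ is nef. Take a curve mapping to $\Xb$, and use the numbers $\epsilon_\tau\geq0$ of Lemma \ref{height}. On this curve $\deg\cL\leq\sum_\tau\epsilon_\tau$. The operations at $v$ contribute
\[
3k\Bigl(p\epsilon_2-\frac{\epsilon_0}p\Bigr)+pk\sum_{t=2}^{f-1}\Bigl(p\epsilon_{t+1}-2\epsilon_t+\frac{\epsilon_{t-1}}p\Bigr)
\]
to $\deg\mathcal M$. Since $f\geq3$, the coefficient of $\epsilon_1$ is $k$ and that of $\epsilon_0$ is $p^2k-3k/p$. All other coefficients are at least $pk$. Any other Frobenius orbit contributes $k(p^{f_\tau}-1)(1-1/p)$ times the sum of its $\epsilon_\tau$. Thus $\deg\mathcal M\geq k\sum_\tau\epsilon_\tau$, which proves the claim.

Together with \eqref{ample}, this shows that $\cO(\widetilde\kappa)\otimes K_Y^{-1}$ is ample on $\overline Y$. The variety $\overline Y$ lifts to the Witt vectors, and we may assume $p\geq\dim\overline Y$. Kodaira vanishing therefore holds \cite[Corollaire 2.8]{DI}, and gives $H^1(\Xb,\cV_{\widetilde\kappa})=0$. Hence
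\[
H^0(\Xb,\cV_{\widetilde\kappa})=H^0(X,\cV_{\widetilde\kappa})/\varpi.
\]
By \eqref{inject}, $\overline\T$ is a quotient of the image $\T'$ of $\T$ in $\End H^0(X,\cV_{\widetilde\kappa})$. By \ref{galois}, the finite flat $\cO$-algebra $\T'$ is reduced, and its points are crystalline of weight $\mu$.

\emph{Conclusion.} It follows that $\rho$ exists and is the semisimplified reduction of a representation of $G_F$ which is crystalline of weight $\mu$. After enlarging $L$, some stable lattice has semisimple reduction. So $\rho|_{G_K}$ has weight $(\mu_j)_{j\in\Sigma}$.

If $\rho$ is absolutely irreducible, then \cite{Car} gives a representation over $\T'_\fm$. Its restriction to $G_K$ is a point of $R^\mu$, because $\T'_\fm$ is reduced and flat. The induced representation over $\overline\T_\fm$ is determined up to conjugacy by its characteristic polynomials, and its restriction to $G_K$ has weight $(\mu_j)_{j\in\Sigma}$.

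The choice of $\tau_0$ among the embeddings inducing $v$ was arbitrary. By \eqref{small}, the hypotheses of Corollary \ref{criterion} hold for every $j$, and both assertions follow.
\end{proof}

\appendix
\section{Appendix}

The first subsection is used in Section \ref{regular}, and the other two in Section \ref{unitary}.

\subsection{A computation in rank one}
We begin with the congruence
\begin{equation}\label{inverse}
(\gamma-1)(u^{-1})\equiv c_0(u-1)\bmod u^2\quad\text{in }\F_p((u)).
\end{equation}
By \eqref{formulas}, the left side is $-c_0+c_1u+\cdots$ for some $c_1$. The usual left inverse $\psi$ of $\varphi$ on $\F_p((\pi))$ commutes with $\Z_p^\times$ and maps $\pi^i\F_p[[\pi]]$ into $\pi^{\lfloor i/p\rfloor}\F_p[[\pi]]$. So $\psi(u^{-1})\in\F_p[[u]]$ and $\psi(u^2\F_p[[u]])\subset u\F_p[[u]]$. Also $\psi(u)=\psi(q)=1$. The series $\psi((\gamma-1)u^{-1})=(\gamma-1)\psi(u^{-1})$ has no constant term, and this gives $c_1=c_0$.

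\begin{lemma}\label{rankone}
Let $N$ be a Wach module of rank one over $\F$ with $\varphi(e_{j-1})=b_ju^{r_j}e_j$, where $b_j\in\F^\times$. Put
\[
C_j^1=u^{\min(0,r_j)}N_j,\qquad C_j^2=u^{1+\min(0,r_j+1)}N_j.
\]
Assume \eqref{star}, and that either $\prod_jb_j\neq1$ or $r=0$. Then the map $\bigoplus_j(C_j^1\oplus uN_j)\to\bigoplus_jC_j^2$ given by the formula in \eqref{dmap} is surjective.
\end{lemma}
\begin{proof}
The image is compact. If it is a proper subspace, there are continuous functionals $z_j:C_j^2\to\F$, not all zero, such that
\[
z_j\bigl((\gamma-1)C_j^1\bigr)=0,\qquad z_{j-1}(y)=z_j(\varphi y)\quad\text{for }y\in uN_{j-1}.
\]
If $z_j\neq0$, let $i_j\geq\min(0,r_j+1)$ be the largest integer with $\zeta_j:=z_j(u^{i_j+1}e_j)\neq0$.

The element $\gamma$ multiplies $\varphi(e_{j-1})$ by a series congruent to $1$ modulo $u^p$. Hence $(\gamma-1)(u^ie_j)=c_0(i-r_j)u^{i+1}e_j+\cdots$. Taking $i=i_j$ shows that $i_j=r_j+pl_j$ for an integer $l_j$. We make two observations.

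(a) \emph{If $z_{j-1}\neq0$ and $i_{j-1}\geq0$, then $z_j\neq0$ and $l_j\geq i_{j-1}+1$.} Indeed, taking $y=u^{i_{j-1}+1}e_{j-1}$ gives $r_j+p(i_{j-1}+1)\leq i_j+1$.

(b) \emph{If $z_j\neq0$ and $l_j\geq1$, then $z_{j-1}(u^{l_j}e_{j-1})=b_j\zeta_j$, and so $i_{j-1}+1\geq l_j$.} To see this, put $w=\varphi(u^{l_j}e_{j-1})=b_ju^{i_j}e_j$. Then $u^{-1}w\in C_j^1$, and by \eqref{inverse}
\[
(\gamma-1)(u^{-1}w)\equiv c_0(uw-w)\bmod u^2w.
\]
So $z_j(w)=z_j(uw)=b_j\zeta_j$.

Choose $j$ with $z_j\neq0$. If $i_j<0$, then $i_j>r_j$, so $l_j\geq1$, and (b) gives $i_{j-1}\geq0$. We may thus assume $i_j\geq0$. Then $i_j\geq\langle r_j\rangle$, so (a) and \eqref{star} give $z_{j+1}\neq0$ and $i_{j+1}\geq0$. By induction this holds at every index.

Now (a) and (b) give $l_j=i_{j-1}+1$ and $\zeta_{j-1}=b_j\zeta_j$ for all $j$. Hence $\prod_jb_j=1$, and so $r=0$. But then $i_j=p(i_{j-1}+1)>i_{j-1}$ for every $j\in\Sigma$, which is impossible.
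\end{proof}

\subsection{Degrees on curves}
We return to the setting of Section \ref{setting}. Let $\cC\to\Xb$ be a morphism from a smooth projective connected curve over $\Fpb$, and put $d_\tau=\deg_{\cC}\omega_\tau$. By \ref{conj}, $\deg_{\cC}H_\tau=0$. There are unique rational numbers $\epsilon_\tau$ with
\[
d_\tau=\epsilon_\tau-p^{-1}\epsilon_{\Fr\circ\tau}.
\]
In particular $\deg_{\cC}\cL=(1-1/p)\sum_\tau\epsilon_\tau$.

Ampleness criteria for unitary Shimura varieties were proved by Yang \cite{Yang}, using the geometry of strata. We give a direct proof of the inequality we need. It uses the degree of a torsion module over the Witt vectors, a numerical form of the determinant in \cite{BS}.

\begin{lemma}\label{height}
Every subbundle $\mathcal H\subset H_\tau|_{\cC}$ has degree at most $\epsilon_\tau$. In particular, $\epsilon_\tau\geq0$.
\end{lemma}
\begin{proof}
Let $\cC'$ be the perfection of $\cC$. Frobenius on $\cC$ is flat, so $\cO_{\cC'}$ is coherent. Every finitely presented $\cO_{\cC'}$-module descends to some $\cC^{1/p^r}$, and so has a degree in $\Z[1/p]$ extending the degree on $\cC$. The sheaves of rings $W_r(\cO_{\cC'})$ are also coherent, being successive extensions of the coherent module $\cO_{\cC'}$. For a finitely presented module $\mathcal Q$ over one of them, put
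\[
\deg\mathcal Q=\sum_i\deg(p^i\mathcal Q/p^{i+1}\mathcal Q).
\]
By d\'evissage this is additive in exact sequences. Frobenius pullback multiplies it by $p$.

In this proof we use the subscript $t$ for $\Fr^{-t}\circ\tau$. The Dieudonn\'e crystal gives locally free $W(\cO_{\cC'})$-modules $M_t$ lifting $H_t$, and injections $\Fr^*M_{t+1}\to M_t$ with cokernel $\Fr^*\omega_{t+1}$. Let $r$ be a multiple of the size of the orbit of $\tau$. The composite $\Fr^{r*}M_0\to M_0$ has a cokernel killed by $p^r$, of degree
\[
\sum_{t=1}^rp^td_t=(p^r-1)\epsilon_\tau.
\]
Let $M'\subset M_0$ be the preimage of $\mathcal H$, and let $\mathcal Q$ be the cokernel of $\Fr^{r*}M'\to M_0$. It is killed by $p^{r+1}$, and
\[
\deg\mathcal Q=(p^r-1)\epsilon_\tau-p^r\deg\mathcal H.
\]
On the other hand, each $p^i\mathcal Q/p^{i+1}\mathcal Q$ is a quotient of $H_\tau$. Some twist of $H_\tau|_{\cC}$ is globally generated, so the degrees of such quotients are bounded below by a constant $-B$. Thus $\deg\mathcal Q\geq-(r+1)B$. Dividing by $p^r$ and letting $r\to\infty$ gives the result.
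\end{proof}

\begin{corollary}\label{nef}
Each of $\omega_\tau$, $Q_\tau$, $\omega_\tau^\vee$ and $Q_\tau^\vee$ becomes nef on $\Xb$ after tensoring with $\cL^2$. If $\beta$ is an automorphic weight with $2n|\beta|<p$, then $\cV_\beta$ and $\cV_\beta^\vee$ become nef after tensoring with $\cL^{3n[F:\Q]|\beta|}$.
\end{corollary}
\begin{proof}
By Lemma \ref{height}, subbundles of $\omega_\tau|_{\cC}$ have degree at most $\epsilon_\tau$, so quotients have degree at least $-\epsilon_{\Fr\circ\tau}/p$. Likewise, quotients of $Q_\tau|_{\cC}$ have degree at least $-\epsilon_\tau$, so subbundles have degree at most $\epsilon_{\Fr\circ\tau}/p$. Every $\epsilon_\tau$ is at most $2\deg_{\cC}\cL$, which proves the first claim.

Under the bound on $\beta$, the bundle $\cV_\beta$ is a direct summand of a tensor product of at most $3n[F^+:\Q]|\beta|$ of these four kinds of bundle. Tensor products of nef bundles are nef \cite{Barton}.
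\end{proof}

\subsection{Restriction to $Z$}
\begin{lemma}\label{restrict}
There is a constant $C_2$, depending only on $n$ and $[F:\Q]$, with the following property. Let $\cV$ be a vector bundle on $\Xb$ such that $\cV^\vee\otimes\cL^k$ is nef, where $k\geq1$ and $p>C_2k$. Then $H^0(\Xb,\cV)\to H^0(Z,\cV)$ is injective.
\end{lemma}
\begin{proof}
We work on one connected component of $\Xb$, of dimension $e$, and put $r=a^2$. Suppose that a section $s\neq0$ vanishes on $Z$. Let $\cE$ be the exceptional divisor of the blow-up along $Z$.

The line bundle $\cO(-\cE)$ is a quotient of the pullback of $\omega_1\otimes\Fr^*\omega_2^\vee$. By Corollary \ref{nef}, the class $(2p+2)\cL-\cE$ is nef. So
\[
B=\bigl((2p+2)\cL-\cE\bigr)^{r-1}\cL^{e-r}
\]
is a limit of positive multiples of general complete intersection curves. The section $s$ gives a map $\cV^\vee\to\cO(-\cE)$ which is nonzero on such curves. Hence $(k\cL-\cE)\cdot B\geq0$. As $Z$ is smooth of codimension $r$, this says that
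\begin{equation}\label{degZ}
Z\cdot\cL^{e-r}\leq k(2p+2)^{r-1}\cL^e.
\end{equation}

The class of $Z$ is the top Chern class of $\Hom(\omega_1,\Fr^*\omega_2)$. In terms of Chern roots $x_i$ of $\omega_1$ and $y_l$ of $\omega_2$, it is
\[
\prod_{i,l}(py_l-x_i)=p^rc_a(\omega_2)^a+\text{lower powers of }p.
\]
Chern numbers of automorphic bundles can be computed on the generic fibre. By Hirzebruch's proportionality theorem \cite{Mum}, their ratios equal the corresponding ratios on the compact dual $\prod_\tau\operatorname{Gr}(a_\tau,n)$. So $Z\cdot\cL^{e-r}/\cL^e$ is a polynomial in $p$ which depends only on the signatures.

On $\operatorname{Gr}(a,2a)$, the $a$th power of the top Chern class of the dual tautological bundle is the class of a point. The polynomial therefore has degree $r$ and positive leading coefficient. There are only finitely many choices of signatures, so \eqref{degZ} forces $p\leq C_2k$ for a suitable $C_2$.
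\end{proof}

\end{document}
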